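\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\db}{\bar\partial}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ll}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{Changes of Levi signature and the cohomology\\ of abstract Cauchy-Riemann complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a condition at a single covector of an abstract $CR$ manifold under which a specified group $H^{p,q}(M)$ is infinite dimensional and not Hausdorff. For manifolds in general position, this resolves the alternative in the theorems of Brinkschulte, Hill and Nacinovich in all degrees but at most two. Examples show that local data need not decide the remaining degrees.
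\end{abstract}

\section{Introduction}

The known pointwise obstructions to finite dimensional cohomology of an abstract $CR$ manifold concern two consecutive degrees, and they do not tell which of the two is affected. The purpose of this paper is to find the degree.

Throughout, $(M,HM,J)$ is a smooth, formally integrable $CR$ manifold of type $(n,k)$. Thus $HM$ has rank $2n$, $\dim M=2n+k$, and $n,k\ge1$. Compactness, orientability and local embeddability are assumed only where stated. Let $\mathcal J$ be the ideal generated by the complex $1$-forms annihilating $T^{0,1}M$. A $(p,q)$-form is an element of degree $p+q$ of $\mathcal J^p/\mathcal J^{p+1}$, and $\db_M$ is induced by $d$. We write $H^{p,q}(M)$ for the cohomology of smooth forms, with the quotient of the $\mathcal C^\infty$ topology. In all statements $p$ is arbitrary, $0\le p\le n+k$.

Let $\Sigma\subset T^*M$ be the annihilator of $HM$ with the zero section removed. The Levi form at $\xi\in\Sigma$ is $\Ll_\xi(X)=d\tilde\xi(X,JX)$, where $X\in HM$ and $\tilde\xi$ is a local section of $\Sigma$ through $\xi$. We call $\xi$ \emph{nondegenerate of index $q$} if $\Ll_\xi$ has $q$ negative and $n-q$ positive eigenvalues. Then $-\xi$ is nondegenerate of index $n-q$.

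Brinkschulte and Hill \cite[Theorem 1.1]{BH} proved that if $M$ is compact and orientable and has a nondegenerate covector of index $q$, then
\begin{equation}\label{alt}
\dim H^{p,q}(M)=\infty\quad\text{or}\quad\dim H^{p,q+1}(M)=\infty .
\end{equation}
With Nacinovich \cite{BHN2} they removed compactness and orientability, sharpened the second possibility to ``$H^{p,q+1}(M)$ is not Hausdorff'', and gave versions for germs and for currents. For abstract $M$ and $q<n$, these papers decide the alternative only under assumptions on all Levi forms which make $H^{p,q+1}(M)$ Hausdorff.

We look instead at the places where the index changes. Let $D$ be the determinant of the Levi form in a local frame. It is a function on $\Sigma$, defined up to a smooth positive factor. Let $\sigma$ be the pull-back to $\Sigma$ of the symplectic form of $T^*M$, and put $\Nn_\xi=\ker\sigma_\xi\subset T_\xi\Sigma$. If $\xi=\sum\tau_j\theta_j$ in a local frame, then
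\begin{equation}\label{sigma}
\sigma=\sum d\tau_j\wedge\theta_j+\sum\tau_j\,d\theta_j .
\end{equation}
Hence $\Nn_\xi$ projects isomorphically onto the kernel of $\Ll_\xi$.

\medskip\noindent\textbf{Definition.} Let $1\le q\le n$. We call $\xi\in\Sigma$ a \emph{transition covector of degree $q$} if
\begin{itemize}
\item[(i)] $\Ll_\xi$ has $q-1$ negative eigenvalues, $n-q$ positive ones, and one zero eigenvalue;
\item[(ii)] $D$ vanishes at $\xi$ to a finite order $d$, and its Taylor term of degree $d$ takes both signs on the plane $\Nn_\xi$.
\end{itemize}
In the simplest case, (ii) says that $dD\neq0$ on $\Nn_\xi$. Note that $-\xi$ is a transition covector of degree $n-q+1$.

\begin{theorem}\label{main}
Let $M$ be an abstract $CR$ manifold of type $(n,k)$ with a transition covector of degree $q$ at a point $x_0$. Then both $H^{p,q}(M)$ and $H^{p,n-q+1}(M)$ are infinite dimensional and not Hausdorff.

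More precisely, in each of these bidegrees and for each neighborhood $U$ of $x_0$, there is an infinite dimensional space $V$ of smooth forms with compact support in $U$ with the following properties. Every $f\in V$ is a $\mathcal C^\infty$ limit of $\db_M$-exact forms. If $f\in V$ is not zero, then $\db_MT=f$ has no distribution solution in any neighborhood of $x_0$.
\end{theorem}

To return to the hypothesis of \cite{BH}, we use three conditions of general position.
\begin{itemize}
\item[(G1)] $D$ has no zero of infinite order.
\item[(G2)] There is no germ of smooth hypersurface in $\Sigma$ on which $\sigma^{n+k-1}$ pulls back to zero identically.
\item[(G3)] The Levi matrix, as a map from $\Sigma$ to the Hermitian matrices, is transversal to each manifold of matrices of fixed rank.
\end{itemize}
They restrict $M$ only where the Levi form degenerates. Condition (G1) is automatic if $M$ is connected and real analytic and has a nondegenerate covector. All three hold for a residual set of compact embedded $CR$ manifolds (Proposition \ref{generic}).

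\begin{theorem}\label{second}
Let $M$ be a connected abstract $CR$ manifold of type $(n,k)$ satisfying {\rm(G1)} and {\rm(G2)}.
\begin{itemize}
\item[\rm(a)] If a component of $\Sigma$ contains nondegenerate covectors of indices $q<q'$, then $H^{p,j}(M)$ is infinite dimensional and not Hausdorff for every $j$ with $q<j\le q'$.
\item[\rm(b)] If $k\ge2$ and there is one nondegenerate covector of index $q$, then the same conclusion holds for every $j$ with
$$\min(q,n-q)<j\le\max(q,n-q).$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{third}
Let $M$ be a compact, connected, orientable abstract $CR$ manifold of type $(n,k)$ satisfying {\rm(G1)--(G3)}.
\begin{itemize}
\item[\rm(a)] The indices of the nondegenerate covectors in a component of $\Sigma$ fill an interval of integers $[a,b]$. The group $H^{p,j}(M)$ is infinite dimensional and not Hausdorff if $a<j\le b$ for some component. It is finite dimensional if $j$ lies in none of the intervals.
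\item[\rm(b)] If there is one nondegenerate covector of index $q$, then $H^{p,q}(M)$ or $H^{p,n-q}(M)$ is infinite dimensional. In particular $H^{p,q}(M)$ is infinite dimensional if $2q=n$.
\end{itemize}
\end{theorem}

The last conclusion is obtained in \cite[Theorem 1.3]{BH} when \emph{every} covector is nondegenerate of index $n/2$, in which case (G1)--(G3) hold trivially. Since $\Sigma$ has at most two components, (a) leaves out at most two degrees, the left endpoints. The next theorem shows that such an exception is necessary. It also shows that the second possibility in \eqref{alt} cannot simply be deleted.

\begin{theorem}\label{fourth}
Let $0\le q<n$ and $2q\ne n$. There are compact, connected, orientable, real analytic $CR$ manifolds $M$ and $M'$ of type $(n,1)$ which are locally $CR$ isomorphic, satisfy {\rm(G1)--(G3)}, and have nondegenerate covectors of index $q$, such that
$$\dim H^{p,q}(M)<\infty\ \text{ for all }p,\qquad \dim H^{0,q}(M')=\infty .$$
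\end{theorem}

The proofs occupy section 2. From \cite{AFN,N,BH,BHN2} we borrow the formal embedding and the Gaussian peak forms in the nondegenerate directions, and with them H\"ormander's method of testing solvability against concentrated forms. In the null direction we use a tunneling effect. It is known that $\db$ can have exponentially small singular values when the curvature of a weight changes sign; see Berman \cite{B}, Sj\"ostrand and Vogel \cite{SV}, who treat the weight $y^3/3$, and \cite{HSV}. What we add is a construction of this effect on a scale where it survives the errors of a formal embedding.

Condition (ii) is analogous to the sign change condition of Nirenberg and Treves \cite{NT}. Following the Levi form from $\xi$ to $-\xi$ when $k\ge2$ is an idea used in \cite{BHN1}, where the Poincar\'e lemma is shown to fail in bidegree $(0,1)$ for certain pseudoconvex abstract $CR$ manifolds. For domains, necessary conditions for closed range in $\C^2$ are found in \cite{LS}, and necessary conditions for a stronger family of weighted estimates in \cite{HR}.

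\section{Proofs of the theorems}

We begin with the embedded situation. Let $S\ni0$ be a smooth $CR$ generic submanifold of $\C^{n+k}$. We use coordinates $(z,\zeta,w)\in\C^{n-1}\times\C\times\C^k$ in which $S$ is a graph
$$\im w=h(z,\zeta,t),\qquad t=\re w,\qquad h(0)=0,\quad dh(0)=0.$$
Put $z'=(z_1,\dots,z_{q-1})$, $z''=(z_q,\dots,z_{n-1})$ and
$$Q(z)=-|z'|^2+|z''|^2=\sum\epsilon_\alpha|z_\alpha|^2 .$$
For an integer $\ell\ge2$, give $\zeta$ the weight $1$ and give $z$ and $t$ the weight $\ell/2$. We write $o_\ell(\mu)$ for a smooth function whose Taylor series at $0$ contains only monomials of weight $>\mu$.

\begin{lemma}\label{normal}
Suppose that $S$ has at $0$ a transition covector $\xi$ of degree $q$, and let $m=d+2$. Then the holomorphic coordinates can be chosen so that
\begin{equation}\label{nf}
h_1=Q(z)+P(\zeta)+o_m(m),\qquad h_j=o_m(m/2)\quad(1\le j\le k),
\end{equation}
where $P$ is a real homogeneous polynomial of degree $m$ and $\Delta P$ takes both signs.
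\end{lemma}

\begin{proof}
Consider the property
\begin{equation}\tag{$N_\ell$}
h_1=Q+o_\ell(\ell),\qquad h_j=o_\ell(\ell/2)\quad(1\le j\le k).
\end{equation}
We obtain $\xi=dt_1$ and $(N_2)$ by making linear changes and subtracting a holomorphic quadratic polynomial from $w_1$. All later changes will be tangent to the identity. Let $\rho_j=h_j-\im w_j$ and $\theta_j=i(\db-\partial)\rho_j|_S$. As long as $h_1-Q$ vanishes to third order, \eqref{sigma} gives
$$\sigma_\xi=\sum d\tau_j\wedge dt_j+2i\sum\epsilon_\alpha\,dz_\alpha\wedge d\bar z_\alpha ,$$
so $\Nn_\xi$ is the $\zeta$-plane.

Let $3\le\ell\le m$ and assume $(N_{\ell-1})$. Then
\begin{align*}
h_1&=Q+P(\zeta)+2\re(\bar z\cdot A(\zeta))+t\cdot B(\zeta)+o_\ell(\ell),\\
h_j&=C_j(\zeta)+o_\ell(\ell/2),\qquad C_1=0 .
\end{align*}
Here $P$ is homogeneous of degree $\ell$. The vectors $A,B,C$ are homogeneous polynomials in $\zeta,\bar\zeta$ of degree $\ell/2$, and are zero if $\ell$ is odd.

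We compute $D$ at the covectors $\theta_1+\sum_{j\ge2}\eta_j\theta_j$, giving $\eta$ the weight $\ell/2$. Write $z_n=\zeta$ and $H=h_1+\sum_{j\ge2}\eta_jh_j$. A frame of $T^{1,0}S$ is given by $\partial_{z_a}+b_a\cdot\partial_w$, where $b_a=2i(I-ih_t)^{-1}h_{z_a}$. In this frame the Levi matrix is, up to a positive constant,
$$\Ll_{a\bar c}=H_{z_a\bar z_c}+\tfrac12b_a\cdot H_{t\bar z_c}+\tfrac12\bar b_c\cdot H_{z_at}+\tfrac14H_{tt}(b_a,\bar b_c).$$
For $\alpha<n$, the functions $b_\alpha$, $H_{z_\alpha t}$ and $H_{tt}$ vanish at the origin. Moreover $b_n=2iC_\zeta+o_\ell(\ell/2-1)$ and $H_{t\bar\zeta}=B_{\bar\zeta}+o_\ell(\ell/2-1)$. So for $\alpha,\beta<n$ we have
$$\Ll_{\alpha\bar\beta}=\epsilon_\alpha\delta_{\alpha\beta}+o_\ell(0),\qquad \Ll_{n\bar\alpha}=\partial_\zeta A_\alpha+o_\ell(\ell/2-1).$$
Expanding the determinant, we find
\begin{equation}\label{det}
\begin{split}
(-1)^{q-1}D={}&P_{\zeta\bar\zeta}+\re(2iC_\zeta\cdot B_{\bar\zeta})-\sum\epsilon_\alpha|\partial_\zeta A_\alpha|^2\\
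&+2\re(\bar z\cdot A_{\zeta\bar\zeta})+t\cdot B_{\zeta\bar\zeta}+\eta\cdot C_{\zeta\bar\zeta}+o_\ell(\ell-2).
\end{split}
\end{equation}

Suppose $\ell=2e$ is even, so that $e\ge2$. The three explicit terms on the second line have ordinary degree $e-1<\ell-2\le d$. Since $D$ vanishes to order $d$, they are zero. Thus $A,B,C$ are harmonic:
$$A=a\zeta^e+a'\bar\zeta^e,\qquad B=\im(\beta\zeta^e),\qquad C=\im(\gamma\zeta^e),$$
with constant vectors $a,a',\beta,\gamma$ and $\gamma_1=0$. Take $z_\alpha+\epsilon_\alpha a_\alpha\zeta^e$ and $w-\gamma\zeta^e$ as new coordinates. This change is weighted homogeneous. It makes $a=\gamma=0$, alters $P$, and leaves $a'$ and $\beta$ unchanged. Next replace $w_1$ by
$$w_1-2i(\bar a'\cdot z)\zeta^e-(\beta\cdot w)\zeta^e .$$
This changes $t_1$ by $o_\ell(\ell/2)$, and it removes $a'$ and $\beta$ because now $h=o_\ell(\ell/2)$.

For either parity of $\ell$ we may therefore assume $A=B=C=0$, and \eqref{det} becomes
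$$(-1)^{q-1}D=P_{\zeta\bar\zeta}+o_\ell(\ell-2).$$
If $\ell<m$, then $\ell-2<d$ and $P$ is harmonic. Subtracting a multiple of $\zeta^\ell$ from $w_1$ then gives $(N_\ell)$. If $\ell=m$, we have \eqref{nf}, and $\pm P_{\zeta\bar\zeta}$ is the restriction to $\Nn_\xi$ of the leading term of $D$. It takes both signs by (ii).
\end{proof}

The change of sign enters the construction through the following lemma.

\begin{lemma}\label{disc}
Let $P$ be a real polynomial on $\C$ such that $\Delta P$ takes both signs. There are an open disc $\Omega$, a point $a\in\Omega$ with $\Delta P(a)>0$, holomorphic polynomials $F,G$ with $F(a)=G(a)=P(a)$, and constants $c_1,\kappa>0$ such that
\begin{equation}\label{FG}
P(s)-\re F(s)\ge c_1|s-a|^2\ \text{ near }a,\qquad P-\re G=-\kappa\ \text{ on }\partial\Omega .
\end{equation}
\end{lemma}

\begin{proof}
Choose $b$ with $\Delta P(b)<0$. Let $a_0$ be a point of the closure of $\{\Delta P>0\}$ nearest to $b$, and put $R=|a_0-b|$. Write $P=\sum_j|s-b|^{2j}P_j$ with real harmonic polynomials $P_j$, and set $H_r=\sum_jr^{2j}P_j$. Then
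$$P-H_r=(r^2-|s-b|^2)\,W_r(s),$$
where $W_r(s)$ is a polynomial in $r,s,\bar s$. On the disc $|s-b|<R$, the function $P-H_R$ is superharmonic and not harmonic, and it vanishes on the boundary. Hopf's lemma gives $W_R(a_0)>0$.

Fix $r>R$ with $W_r(a_0)>0$ and let $\Omega=\{|s-b|<r\}$. Choose $a\in\Omega$ close to $a_0$ with $\Delta P(a)>0$ and $W_r(a)>0$. Then $\kappa=P(a)-H_r(a)$ is positive. Define $G$ by $\re G=H_r+\kappa$ and $\im G(a)=0$, and put
$$F(s)=P(a)+2P_s(a)(s-a)+P_{ss}(a)(s-a)^2 .$$
The first inequality in \eqref{FG} follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\xi$ may be replaced by $-\xi$, it is enough to treat the bidegree $(p,q)$. We work in an oriented coordinate neighborhood of $x_0$, and $\|\cdot\|_r$ is the $\mathcal C^r$ norm there. The main step is the following statement.

\medskip\noindent\textbf{Claim.} \emph{For every neighborhood $U$ of $x_0$, every $r$ and every $\varepsilon>0$, there are smooth forms $u$ and $v$ of bidegrees $(p,q-1)$ and $(n+k-p,n-q)$, compactly supported in $U$, such that $x_0\notin\supp u$ and}
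\begin{equation}\label{claim}
\int\db_Mu\wedge v=1,\qquad\|\db_Mu\|_r\le\varepsilon,\qquad\|\db_Mv\|_r\le\varepsilon .
\end{equation}

\emph{Step 1: the phases.} By formal integrability and Borel's theorem, there are smooth functions $Z_1,\dots,Z_{n+k}$ vanishing at $x_0$, with independent differentials, such that each $\db_MZ_j$ is flat at $x_0$ (see \cite[\S2]{BH} or \cite[\S5]{BHN2}). They embed a neighborhood of $x_0$ as a $CR$ generic submanifold $S\subset\C^{n+k}$, whose induced structure agrees with that of $M$ to infinite order at $x_0$. Being a transition covector depends on a finite jet only. So we may assume that $Z=(z,\zeta,w)$ are the coordinates of Lemma \ref{normal}. We use $(z,\zeta,t)$ as coordinates on $M$.

Choose $1$-forms $\omega_j$ annihilating $T^{0,1}M$ such that $\omega_j-dZ_j$ is flat at $x_0$, and set
\begin{align*}
\omega'&=\omega_1\wedge\dots\wedge\omega_p\wedge d\bar z_1\wedge\dots\wedge d\bar z_{q-1},\\
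\omega''&=\omega_{p+1}\wedge\dots\wedge\omega_{n+k}\wedge d\bar z_q\wedge\dots\wedge d\bar z_{n-1}.
\end{align*}
If $f$ is a smooth function on $\C^{n+k}$ and $\omega$ is one of these two forms, then on $M$
\begin{equation}\label{flat}
\db_M(f\omega)=\sum_j\frac{\partial f}{\partial\bar Z_j}\,d\bar Z_j\wedge\omega+fR_0+\sum_j\frac{\partial f}{\partial Z_j}R_j ,
\end{equation}
where the forms $R_j$ are independent of $f$ and flat at $x_0$.

Apply Lemma \ref{disc} to $P$. Since $m\ge3$, we have $\Delta P(0)=0$, and hence $a\ne0$. For small $\delta>0$ put
$$s=\zeta/\delta,\qquad y=\delta^{-m/2}(z,t)\in\R^\nu,\qquad\nu=2n-2+k,$$
and define on $\C^{n+k}$
\begin{align*}
\phi&=\delta^{-m}\Big(iw_1-\sum w_j^2-2|z'|^2\Big)+F(s),\\
\psi&=\delta^{-m}\Big(-iw_1-\sum w_j^2-2|z''|^2\Big)-G(s).
\end{align*}
For the ambient operator $\db$ we have
\begin{equation}\label{closed}
\db\phi\wedge\omega'=0,\qquad\db\psi\wedge\omega''=0 .
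\end{equation}
All weights lie in $\frac12\Z$. Therefore \eqref{nf} gives on $M$, uniformly for bounded $(s,y)$,
\begin{equation}\label{phases}
\begin{split}
\phi&=i\delta^{-m}t_1-|y|^2-P(s)+F(s)+O(\delta^{1/2}),\\
\psi&=-i\delta^{-m}t_1-|y|^2+P(s)-G(s)+O(\delta^{1/2}).
\end{split}
\end{equation}

\emph{Step 2: the forms.} We fix four real, compactly supported cut-off functions, independent of $\delta$:
\begin{itemize}
\item $\alpha(s)$ equals $1$ near $a$. Its support avoids $0$ and lies where the first inequality in \eqref{FG} holds.
\item $\beta(s)$ equals $1$ on $\overline\Omega$, and $P-\re G\le-\kappa/2$ on $\supp d\beta$.
\item $\chi(y)$ equals $1$ for $|y|^2\le1+\max_{\supp\beta}|P-\re G|$.
\item $\gamma(s)$ equals $1$ near $0$ and is supported in the unit disc.
\end{itemize}
The function $K(s)=(1-\gamma(s))/s$ is smooth, and it is bounded together with each derivative. Its derivative $K_{\bar s}$ is supported in the unit disc and has integral $\pi$.

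Let $N$ be a large constant, to be fixed below, and define
\begin{gather*}
\lambda=N\log(1/\delta),\\
u=\alpha(s)\chi(y)\,e^{\lambda\phi}\,\omega',\qquad
v=\beta(s)\chi(y)\,K\Big(\frac{s-a}{\delta}\Big)e^{\lambda\psi}\,\omega'' .
\end{gather*}
The supports lie within distance $O(\delta)$ of $x_0$, and $x_0\notin\supp u$. We let $\delta\to0$ with $N$ and $r$ fixed; implied constants may depend on both. Note that $\lambda\delta^{1/2}\to0$. Hence $\|u\|_0=O(1)$, by \eqref{FG} and \eqref{phases}.

\emph{Step 3: the estimates.} Each differentiation of the exponentials, of the cut-offs or of $K((s-a)/\delta)$ costs at most a factor $O(\delta^{-m-1})$. Put $\mu=(r+1)(m+1)$. By \eqref{flat} and \eqref{closed}, the forms $\db_Mu$ and $\db_Mv$ consist of three kinds of terms.

Terms of the first kind contain some $R_j$. On the supports the exponentials are bounded by $e^{C\lambda}=\delta^{-CN}$, which is a fixed power of $\delta$. There $R_j$ and its derivatives are $O(\delta^L)$ for every $L$. So these terms are $O(\delta^L)$ in $\mathcal C^r$ for every $L$. This is the reason for taking $\lambda$ logarithmic.

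In terms of the second kind, a derivative falls on $\alpha$, $\beta$ or $\chi$. By \eqref{phases} and the choice of the cut-offs, the relevant phase has real part at most $-c$ on their supports, where $c>0$ is independent of $N$. These terms are $O(\delta^{cN-\mu})$ in $\mathcal C^r$.

The only remaining term occurs in $\db_Mv$. For small $\delta$ it is
$$g=\delta^{-2}K_{\bar s}\Big(\frac{s-a}{\delta}\Big)\chi(y)\,e^{\lambda\psi}\,d\bar\zeta\wedge\omega'' .$$
On its support $|s-a|\le\delta$. Since $F(a)=G(a)=P(a)$, we have there
$$\alpha=1,\qquad\re\psi\le O(\delta^{1/2}),\qquad\phi+\psi=-2|y|^2+O(\delta^{1/2}).$$
Altogether,
\begin{equation}\label{est}
\|\db_Mu\|_r+\|\db_Mv-g\|_r=O(\delta^{cN-\mu}),\qquad\|g\|_r=O(\delta^{-\mu}).
\end{equation}

The form $\omega'\wedge d\bar\zeta\wedge\omega''$ has top degree, and its density $c_0$ at $x_0$ is not zero. Substituting $\zeta=\delta a+\delta^2\hat s$ and $(z,t)=\delta^{m/2}y$, we get
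\begin{align*}
\int u\wedge g&=\delta^{2+m\nu/2}\iint K_{\bar s}(\hat s)\,\chi(y)^2e^{-2\lambda|y|^2}\big(c_0+O(\lambda\delta^{1/2})\big)\,dA(\hat s)\,dy\\
&=\delta^{2+m\nu/2}\Big(\frac{\pi}{2\lambda}\Big)^{\nu/2}\big(\pi c_0+o(1)\big).
\end{align*}
Now fix $N$ with $cN>2\mu+3+m\nu/2$. Stokes' formula, \eqref{est} and the bound $\|u\|_0=O(1)$ give, for small $\delta$,
$$\Big|\int\db_Mu\wedge v\Big|=\Big|\int u\wedge\db_Mv\Big|\ge\delta^{3+m\nu/2}.$$
On the other hand,
$$\|\db_Mu\|_r\,\|\db_Mv\|_r=O(\delta^{cN-2\mu})=o(\delta^{3+m\nu/2}).$$
Taking $\delta$ small and multiplying $u$ and $v$ by suitable constants, we obtain \eqref{claim}. The Claim is proved.

\emph{Step 4: the space $V$.} Apply the Claim successively, with $r=i$ and $\varepsilon=\varepsilon_i\le2^{-i}$, in neighborhoods $U\Supset U_1\supset U_2\supset\cdots$ shrinking to $x_0$. Call the resulting forms $u_i,v_i$. At the $i$-th stage choose $U_i$ disjoint from $\supp u_j$ for all $j<i$, and choose $\varepsilon_i$ so small that $|\int\db_Mu_i\wedge v_j|\le2^{-i}$ for all $j<i$.

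For a bounded sequence $b=(b_i)$, the series
$$f_b=\sum_ib_i\,\db_Mu_i$$
converges in $\mathcal C^\infty$ to a form with compact support in $U$. This form is a limit of exact forms, and
$$\Big|\int f_b\wedge v_j-b_j\Big|\le2^{-j}\sup_i|b_i| .$$
Suppose that $f_b=\db_MT$ near $x_0$ for a current $T$. On a smaller neighborhood $T$ has some finite order $r$. So for large $j$,
$$\Big|\int f_b\wedge v_j\Big|=|\langle T,\db_Mv_j\rangle|\le C\|\db_Mv_j\|_r\le C2^{-j}.$$
It follows that $b_j\to0$. We let $V$ consist of the $f_b$ with $b$ in a linear complement of the null sequences in $\ell^\infty$. This space is infinite dimensional, and it injects into the closure of zero in $H^{p,q}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Fix $j$ with $q<j\le q'$. By Theorem \ref{main}, it suffices for (a) to find a transition covector of degree $j$.

In the given component, let $\Sigma_-$ and $\Sigma_+$ be the closures of the sets of nondegenerate covectors of index $<j$ and of index $\ge j$, respectively. Both are nonempty, and by (G1) they cover the component. So $W=\Sigma_-\cap\Sigma_+$ is not empty, and $D=0$ on $W$. Let $d$ be the least order of vanishing of $D$ at a point of $W$, attained at $\xi$. Some derivative $\rho$ of $D$ of order $d-1$ satisfies $d\rho(\xi)\ne0$, and $\rho$ vanishes on $W$ near $\xi$.

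Take a small ball about $\xi$, in coordinates of which $\rho$ is one. The hypersurface $\Gamma=\{\rho=0\}$ divides it into two open halves. Each half is connected and misses $W$, so it lies in one of $\Sigma_\pm$ and misses the other. Both $\Sigma_-$ and $\Sigma_+$ have interior points in the ball, so each contains one half. Hence $\Gamma\subset W$, and $D$ vanishes to order at least $d$ along $\Gamma$. After shrinking the ball, $D=\rho^dD_0$ with $D_0$ nowhere zero.

Since $\dim\Gamma=2(n+k)-1$, condition (G2) provides $\xi'\in\Gamma$ at which $\sigma|_\Gamma$ has a one dimensional kernel. This kernel contains $\Nn_{\xi'}\cap T_{\xi'}\Gamma$, and $\Nn_{\xi'}$ has even dimension at least $2$. Therefore $\Nn_{\xi'}$ is a plane on which $d\rho\ne0$.

In particular $\Ll_{\xi'}$ has exactly one zero eigenvalue. So at most two indices occur near $\xi'$, and they are consecutive. As $\xi'\in W$, they are $j-1$ and $j$. Thus $D$ changes sign across $\Gamma$, the order $d$ is odd, and the leading term $D_0(\xi')(d\rho)^d$ takes both signs on $\Nn_{\xi'}$. This proves (a).

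If $k\ge2$, then $\Sigma$ is connected. Part (b) follows by applying (a) to the given covector and its negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
The preceding proof shows that the indices in a component fill an interval, and Theorem \ref{second} applies for $a<j\le b$.

Suppose that $\Ll_\xi$ has $i$ negative and $r$ zero eigenvalues. By (G3), the Schur complement of a nondegenerate block of size $n-r$ is a submersion at $\xi$ into the Hermitian $r\times r$ matrices. Hence all of $i,\dots,i+r$ occur as indices near $\xi$.

Let $j$ lie in none of the intervals. Then every Levi form has at least $j+1$ negative or at least $n-j+1$ positive eigenvalues. For $k=1$ this is Kohn's condition $Y(j)$, which on a compact manifold implies $\dim H^{p,j}(M)<\infty$ \cite[\S5.4]{FK}. For $k\ge2$ the only interval is $[a,n-a]$, and every Levi form has at least $a$ eigenvalues of each sign. So $M$ is $a$-pseudoconcave, and $H^{p,j}(M)$ is finite dimensional for $j<a$ and for $j>n-a$ by \cite{HN}. This proves (a).

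For (b), let $[a,b]$ belong to the component $\Sigma'$ containing the given covector. Then $\Sigma=\Sigma'\cup(-\Sigma')$, and the interval of $-\Sigma'$ is $[n-b,n-a]$. If $q>a$, then $H^{p,q}(M)$ is infinite dimensional by (a). If $q<b$, the same is true of $H^{p,n-q}(M)$. Otherwise $q$ and $n-q$ are the only indices. With $j=\max(q,n-q)$, the group $H^{p,j+1}(M)$ is then finite dimensional by (a), and \eqref{alt} gives $\dim H^{p,j}(M)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
On the curve $E=\C/(\Z+i\Z)$ choose Hermitian holomorphic line bundles $L_1,\dots,L_q$ of negative curvature and $L_{q+1},\dots,L_{n-1}$ of positive curvature. Let $L_n$ have degree zero, and multiply its flat metric by $e^{-\sin2\pi x}$, where $x$ is the real part of the coordinate. On the flat torus $X=E^n$ put $L=L_1\boxtimes\dots\boxtimes L_n$. Let $M$ be the unit circle bundle of $L^*$ when $L_n$ is not a torsion bundle, and let $M'$ be the same circle bundle when $L_n$ is trivial.

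Flat unitary bundles are locally trivial, so $M$ and $M'$ are locally $CR$ isomorphic. Their Levi forms are the nonzero real multiples of the curvature of $L$. This curvature is diagonal, and its last entry is a nonzero constant times $\sin2\pi x_n$. The zeros of that entry are simple, and $dx_n\ne0$ on the null planes. Hence (G1)--(G3) hold, and the index $q$ occurs.

Expand a $(0,j)$-form in a Fourier series along the fibers. Its coefficients $f_\ell$, $\ell\in\Z$, are $(0,j)$-forms on $X$ with values in $L^\ell$, and the tangential operator acts on them as $\db$. For $M'$, the K\"unneth formula gives $H^q(X,L^\ell)\ne0$ for all $\ell>0$. So $H^{0,q}(M')$ is infinite dimensional.

For $M$, the same formula shows that all cohomology of $L^\ell$ vanishes when $\ell\ne0$. We claim that $H^{0,q}(M)=H^{0,q}(X)$. This is clear for $q=0$, so let $q\ge1$.

The Laplacian $\Box$ of $L^\ell$ is the sum of the Laplacians $\Box_i\ge0$ of the factors, and it preserves each component $f_Jd\bar z_J$. Let $i<n$. By the Bochner--Kodaira identity on $E$, we have $\Box_i\ge c|\ell|$ on this component if $i\in J$ and $L_i^\ell$ is positive, or if $i\notin J$ and $L_i^\ell$ is negative. Hence $\Box\ge c|\ell|$ in all degrees other than $q,q+1$ when $\ell>0$, and in all degrees other than $n-q-1,n-q$ when $\ell<0$. Because $2q\neq n$, for each $\ell\ne0$ the bound holds in degree $q-1$ or in degree $q$.

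Let $f$ be a smooth closed $(0,q)$-form on $M$. In either case, the minimal solution of $\db u_\ell=f_\ell$ satisfies $\|u_\ell\|_{L^2}\le C\|f_\ell\|_{L^2}$ with $C$ independent of $\ell\ne0$. Let $T$ generate the circle action and put $u=\sum_{\ell\ne0}u_\ell$. Then $T^ju\in L^2$ for all $j$, and $(\db_M+\db_M^*)u=f-f_0$. The overdetermined system $(\db_M+\db_M^*,T)$ is elliptic and commutes with $T$. By induction on the Sobolev order, $u$ is smooth. This proves the claim.

Finally, $M$ is a hypersurface in the principal $\C^*$-bundle $\pi:Y=L^*\setminus0\to X$, and $(p,q)$-forms on $M$ are $(0,q)$-forms with values in $\Omega_Y^p$. In the exact sequence
$$0\to\pi^*\Omega_X^p\to\Omega_Y^p\to\pi^*\Omega_X^{p-1}\to0$$
the outer bundles are trivial. The long exact cohomology sequence on $M$ gives $\dim H^{p,q}(M)<\infty$.
\end{proof}

\section{Corollaries and remarks}

No embedding was assumed in Theorems \ref{main}--\ref{third}. We now turn to embedded manifolds, and first justify the words ``general position''.

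\begin{proposition}\label{generic}
Let $M$ be a compact manifold of dimension $2n+k$ and $X$ a complex manifold of dimension $n+k$. In the space of $CR$ generic embeddings $M\to X$, with the $\mathcal C^\infty$ topology, those satisfying {\rm(G1)--(G3)} form a residual set.
\end{proposition}

\begin{proof}
Consider the pairs consisting of a $3$-jet of a $CR$ generic immersion and a nonzero characteristic covector at its source. They form a fiber bundle $\mathcal E$ over an open subset of $J^3(M,X)$.

Changing the second derivatives, with the $1$-jet fixed, adds an arbitrary Hermitian form to the Levi form. So the set $\mathcal E_r$ where the Levi form has corank $r$ is a submanifold of codimension $r^2$. At a point of $\mathcal E_1$ take coordinates satisfying $(N_2)$. Adding $\re(c\zeta^2\bar\zeta)$ to $h_1$ leaves $\Nn_\xi$ unchanged and adds $\pm2\re(c\,d\zeta)$ to $dD|_{\Nn_\xi}$. So the subset $\mathcal E'\subset\mathcal E_1$ where $dD|_{\Nn_\xi}=0$ is a submanifold of codimension $3$ in $\mathcal E$.

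Apply Thom's transversality theorem to the projections of these submanifolds into $J^3(M,X)$. It shows that, for a residual set of embeddings, the induced map $\Sigma\to\mathcal E$ is transversal to all of them. This gives (G3). Then $D$ vanishes to order exactly $r$ at points of corank $r$, which gives (G1).

Suppose that a hypersurface $\Gamma$ violates (G2). It lies in $\{D=0\}$, because $\sigma$ is symplectic elsewhere. The points of corank at least $2$ have codimension at least $4$. So an open piece of $\Gamma$ consists of points of corank $1$, where $T\Gamma=\ker dD$. At such a point $\Nn_\xi\subset T\Gamma$, since otherwise $\sigma|_\Gamma$ would have rank $2(n+k-1)$. Thus this piece lies in the preimage of $\mathcal E'$, which has codimension $3$. This is impossible.
\end{proof}

\begin{corollary}\label{all}
Let $M$ be compact and connected, and let $k\ge2$. For a residual set of $CR$ generic embeddings $M\to\C^{n+k}$, none of the groups $H^{p,j}(M)$, $1\le j\le n$, is Hausdorff.
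\end{corollary}

\begin{proof}
At a point of $M$ farthest from the origin, the enclosing sphere defines a covector with definite Levi form. Apply Theorem \ref{second}(b) with $q=0$.
\end{proof}

For a closed $CR$ generic submanifold $M\subset X$, let $\mathcal I$ be the ideal of forms generated by the functions vanishing on $M$ and their images under $\db$. The groups $H^{p,j}(X,\mathcal I)$ are the obstructions to the Cauchy problem for $\db$ with data on $M$. For compact or Stein $X$, \cite[Corollary 3.1]{BH} gives an alternative for these groups. With a transition covector we need neither the alternative nor the assumption on $X$.

\begin{corollary}
Let $M$ be a closed $CR$ generic submanifold of any complex manifold $X$, with a transition covector of degree $q$. Then $H^{p,q+1}(X,\mathcal I)$ and $H^{p,n-q+2}(X,\mathcal I)$ are infinite dimensional.
\end{corollary}

\begin{proof}
The sequence $H^{p,j}(X)\to H^{p,j}(M)\to H^{p,j+1}(X,\mathcal I)$ is exact. For $j\ge1$, classes coming from $X$ are locally exact by the Dolbeault lemma. So the space $V$ of Theorem \ref{main} injects into the last group.
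\end{proof}

Theorem \ref{main} also shows that the Poincar\'e lemma fails at $x_0$ in each of the bidegrees $(p,q)$ and $(p,n-q+1)$, for smooth forms and for currents.

Two questions are not answered here. We do not treat changes of sign of infinite order. We also do not know whether Theorem \ref{third}(b) remains true without (G1)--(G3).

\section{Examples}

For odd $m\ge3$, the model
$$\im w_1=-|z'|^2+|z''|^2+(\re\zeta)^m,\qquad\im w_2=\dots=\im w_k=0$$
has the transition covector $dt_1$ of degree $q$ at the origin. Theorem \ref{main} applies to every abstract $CR$ manifold that agrees with this model to sufficiently high order at one point.

Now let $M$ be any $CR$ generic submanifold of a complex manifold. Near each of $n$ distinct points, write $M$ as a graph over its tangent space. Using a cut-off on a small ball, replace the germ of the graph by that of the model, with $q=1,\dots,n$ respectively. The modification is arbitrarily small in $\mathcal C^1$. For the resulting manifold $\tilde M$, \emph{all} the groups $H^{p,j}(\tilde M)$, $1\le j\le n$, are infinite dimensional and not Hausdorff. The corresponding construction in \cite[\S4]{BH} yields one infinite dimensional group out of each consecutive pair.

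Products of spheres show the role of the null plane. The manifold $M=S^{2r+1}\times S^{2r+1}\subset\C^{2r+2}$ has type $(2r,2)$, satisfies (G1), and has a definite Levi form. Taking the tensor product of the Hodge decompositions on the two spheres, we see that $H^{0,j}(M)$ is Hausdorff for all $j$, and is zero unless $j\in\{0,r,2r\}$. So (G2) cannot be omitted from Theorem \ref{second}.

For $r=1$, the determinant $D=\tau_1\tau_2$ has simple zeros and changes sign, but $dD$ vanishes on the null planes. Thus a change of sign of $D$ alone does not suffice in Theorem \ref{main}. By Corollary \ref{all}, for every $r$ there are arbitrarily $\mathcal C^\infty$-small perturbations of the product for which $\db_M$ fails to have closed range in every degree $1\le j\le2r$.

\end{document}
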